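\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypotheses}[theorem]{Hypotheses}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\divv}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\df}{\mathfrak d}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[ERDS with finite energy and entropy]{Energy-reaction-diffusion systems: global existence for finite energy and entropy, and a sharp coupling threshold}
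\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global, energy-conserving renormalised solutions of thermodynamically consistent energy-reaction-diffusion systems from initial data of finite energy and finite entropy. The equilibrium concentrations are arbitrary positive concave functions of the energy, the reactions need only produce entropy, and the Onsager matrix may be full. Our results contain both existence theorems of Fischer, Hopf, Kniely and Mielke. Concentration gradients may enter the energy flux, subject to a growth condition at large energies. We show that the exponent in this condition is optimal: for every larger exponent there is a smooth system whose energy concentrates in finite time and for which the existence statement fails.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global solvability of models for non-isothermal chemical reactions. The unknown is $Z=(c,u)$, where $c=(c_1,\dots,c_I)$ collects the concentrations and $u$ is the internal energy density. The basic example is
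\begin{equation}\label{eq:model}
\partial_tc_i=\divv\Big(a_ic_i\nabla\log\frac{c_i}{w_i(u)}+a\,c_i\frac{w_i'(u)}{w_i(u)}\nabla u\Big)+R_i(Z),\qquad
\partial_tu=\divv(a\nabla u),
\end{equation}
with equilibrium concentrations $w_i(u)$ and diffusivities $a_i(Z)$ and $a(Z)$. Such systems arise from the Onsager formalism of \cite{M,HHMM,MM}.

Entropy estimates do not in general make mass-action rates integrable. For isothermal systems Fischer \cite{F15} overcame this by means of renormalised solutions. His theory has been extended to population models with self-diffusion \cite{CJ}, to nonlinear diagonal diffusion \cite{FFKT} and to interface problems \cite{HT}.

For \eqref{eq:model}, the most general existence results known to us are those of Fischer, Hopf, Kniely and Mielke \cite{FHKM}. They obtain weak solutions for reactions of subcritical growth \cite[Theorem~1.2]{FHKM}, and renormalised solutions in one regime without self-diffusion \cite[Theorem~1.8]{FHKM}. Both theorems require $u^0\in L^2$ and $w_i(0)>0$. They also require one of two sets of inequalities, called (H) and (H'), which tie together $a$, $w_i'$ and $w_i''$. Self-diffusion has to be present for all species or for none, and further cross terms are discussed only for weak solutions. Weak-strong uniqueness was subsequently proved by Hopf \cite{H}.

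We show that renormalised solutions exist without these restrictions. We also determine the optimal growth exponent for the cross terms in the energy equation.

\subsection{Modelling}

Let $\Omega\subset\R^d$ be a bounded Lipschitz domain and let $\cZ=[0,\infty)^I\times(0,\infty)$, with interior $\cZ^\circ$. The last component of a vector in $\R^{I+1}$ carries the index $u$. With $\lambda(s)=s\log s-s+1$ and $f_i=c_i/w_i(u)$, the entropy density is
\begin{equation}\label{eq:S}
S(Z)=\hat\sigma(u)+\sum_{i=1}^I\big(c_i\log w_i-\lambda(c_i)\big)=\sigma(u)-\sum_{i=1}^Iw_i\lambda(f_i),
\end{equation}
where $\sigma=\hat\sigma+\sum_i(w_i-1)$. Put $W=-DS$, $H=-D^2S$ and
\[
\gamma=-\hat\sigma''-\sum_if_iw_i'',\qquad \mu=(f_1w_1',\dots,f_Iw_I',1).
\]
Then $H^{-1}=\diag(c,0)+\gamma^{-1}\mu\otimes\mu$, and this matrix is continuous on $\cZ$. For a symmetric mobility matrix $\M$ and $A=\M H$ we consider
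\begin{equation}\label{eq:sys}
\partial_tZ=\divv J+(R(Z),0),\qquad J=A(Z)\nabla Z=\M\nabla W,
\end{equation}
with no-flux boundary conditions and $Z|_{t=0}=Z^0$. System \eqref{eq:model} corresponds to
\[
\M_0=\diag(a_1c_1,\dots,a_Ic_I,0)+\frac a\gamma\,\mu\otimes\mu ;
\]
the coefficient $\pi_1$ of \cite{FHKM} equals $a/\gamma$. Diffusion and reactions produce entropy at the rates
\[
P=\nabla W:\M\nabla W,\qquad P_R=-\sum_iR_i\log f_i .
\]
Here
\begin{equation}\label{eq:W}
\nabla W_i=\nabla\log f_i\quad(i\le I),\qquad \mu\cdot\nabla W=\gamma\nabla u .
\end{equation}
On $\{c_i=0\}$ we set $\nabla\log f_i=0$ and define $\nabla W$ by \eqref{eq:W}. Since $\nabla c_i=0$ a.e.\ on this set, the identities $H^{-1}\nabla W=\nabla Z$ and $J=\M\nabla W$ remain true. We extend $P_R$ from $\cZ^\circ$ to $\cZ$ by lower semicontinuity.

\subsection{Main results}

The relations $\lesssim$ and $\sim$ involve constants independent of the state. In $\lesssim_\loc$ and $\sim_\loc$ the constants are independent of $c$ but only locally uniform in $u\in(0,\infty)$. Symmetric matrices are compared as quadratic forms, and $|c|=\sum_ic_i$.

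\begin{hypotheses}\label{hyp}\leavevmode
\begin{itemize}
\item[(B)] $\hat\sigma,w_i\in C^2(0,\infty)$ satisfy $\hat\sigma'>0>\hat\sigma''$ and $w_i>0\ge w_i''$.
\item[(R)] $R\in C(\cZ)^I$, and $P_R\ge0$ in $\cZ^\circ$.
\item[(M1)] $A$ is continuous on $\cZ$, $\M=AH^{-1}$ is symmetric, and $\M\sim_\loc\M_0$ for some $a_i,a\in C(\cZ)$.
\item[(M2)] For some continuous function $\alpha:\cZ\to(0,\infty)$,
\[
\frac{c_i}{1+c_i}\lesssim_\loc\frac{a_i}\alpha\lesssim_\loc1+|c|,\qquad
\frac1\gamma\lesssim_\loc\frac a\alpha\lesssim_\loc\gamma\,(1+|c|).
\]
\item[(M3)] One of the following holds.
\begin{itemize}
\item[(a)] There is $u_*\ge1$ such that $A_{uj}=0$ for all $j\le I$ whenever $u\notin[1/u_*,u_*]$.
\item[(b)] $\M\sim\M_0$, $\;w_i\,(a/a_i+a_i/a)\lesssim1+u+u^2\gamma$ for all $i$, and
\begin{equation}\label{eq:cross}
\sum_{j=1}^I\frac{c_j}{a_j}A_{uj}^2\lesssim a\min\{u,u^2\}.
\end{equation}
\end{itemize}
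\end{itemize}
\end{hypotheses}

By (B) we have $0\le uw_i'\le w_i\lesssim1+u$. Since $\alpha$ is arbitrary, (M2) restricts only the ratios of the diffusivities. Replacing $a$ by $\gamma\M_{uu}$ preserves all the hypotheses, so in the existence proofs we assume $a=\gamma\M_{uu}$.

We say that $\partial_tv=\divv V+g$ holds \emph{weakly} with datum $v^0$ if
\[
-\iint v\,\partial_t\psi-\int_\Omega v^0\psi(0)=\iint(g\psi-V\cdot\nabla\psi)\qquad\text{for all }\psi\in C_c^\infty([0,\infty)\times\overline\Omega).
\]
For a function $\xi$ of the state, set
\[
J[\xi]=\sum_j\partial_j\xi(Z)J_j,\qquad Q[\xi]=\sum_{j,l}\partial_j\partial_l\xi(Z)\,J_j\cdot\nabla Z_l ,
\]
where the sums run over all $I+1$ components.

\begin{definition}[cf.\ \cite{F15,FHKM}]
A measurable map $Z:(0,\infty)\times\Omega\to\cZ$ is a renormalised solution of \eqref{eq:sys} if, for every $\xi\in C_c^\infty(\cZ)$, we have $\xi(Z)\in L^2_\loc([0,\infty);H^1(\Omega))$ and
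\begin{equation}\label{eq:ren}
\partial_t\xi(Z)=\divv J[\xi]-Q[\xi]+D_c\xi(Z)\cdot R(Z)\qquad\text{weakly with datum }\xi(Z^0).
\end{equation}
\end{definition}

As usual, $\nabla Z$ means $\nabla(\zeta(Z)Z)$ on $\{\zeta(Z)=1\}$, for $\zeta\in C_c^\infty(\cZ)$. The support of $\xi$ may meet $\{c_i=0\}$. By density, \eqref{eq:ren} extends to $\xi\in C^2_c(\cZ)$.

\begin{theorem}[Global existence of renormalised solutions]\label{thm:main}
Assume Hypotheses~\ref{hyp}. Let $Z^0:\Omega\to\cZ$ be measurable with $u^0\in L^1(\Omega)$ and $S(Z^0)\in L^1(\Omega)$. Then \eqref{eq:sys} has a renormalised solution $Z\in C([0,\infty);L^1(\Omega))$ such that, for all $t\ge0$,
\begin{equation}\label{eq:laws}
\int_\Omega u(t)=\int_\Omega u^0,\qquad
\int_\Omega S(Z(t))\ge\int_\Omega S(Z^0)+\int_0^t\!\!\int_\Omega(P+P_R).
\end{equation}
\end{theorem}

\begin{remark}[Examples]
For \eqref{eq:model}, condition (M3a) always holds. Thus the $a_i$ and $a$ may be any positive continuous functions of $u$, and $w_i=u^{\nu_i}$ is allowed for all $\nu_i\in[0,1]$. Cross-diffusion between species, within the limits of (M1), does not affect (M3a). If $a\sim a_i\sim1$, then (M3b) admits a Fourier term, $\M=\M_0+m\,e_u\otimes e_u$, with any continuous $m$ such that $0\le m\lesssim\min\{u,u^2,1/H_{uu}\}$.
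\end{remark}

If the coefficients behave near $u=0$ as in \cite{FHKM}, then the data and the functions $\xi$ may reach $u=0$. We extend $S$ to $u=0$ by monotonicity.

\begin{theorem}[Zero energy and weak solutions]\label{thm:weak}
Assume (B) and (R), and let $\M=\M_0$ with $a\in C(\cZ)$. Suppose that $w_i(0+)>0$, that $R$ and the $a_i$ are continuous on $\overline\cZ$, that $a(w_i')^2/\gamma$ is bounded on bounded sets, and that
\[
1\lesssim a\lesssim(1+u)^2\gamma,\qquad a_i\sim\kappa_{0,i}+\kappa_{1,i}c_i,
\]
where $\kappa_{0,i},\kappa_{1,i}\ge0$ and $\kappa_{0,i}+\kappa_{1,i}>0$. Let $Z^0:\Omega\to\overline\cZ$ be measurable with $u^0,S(Z^0)\in L^1(\Omega)$ and $u^0\not\equiv0$. Then there is a solution as in Theorem~\ref{thm:main} with the following properties.
\begin{itemize}
\item[(i)] Equation \eqref{eq:ren} holds for all $\xi\in C_c^\infty(\overline\cZ)$. If $u^0\in L^2$, then $u\in L^\infty(0,\infty;L^2)$, $\sqrt a\nabla u\in L^2((0,\infty)\times\Omega)$, and $\partial_tu=\divv(a\nabla u)$ holds weakly.
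\item[(ii)] Suppose in addition that one of the following holds for all $i$:
\begin{itemize}
\item[(W1)] $a\sim a_i\sim1$ and $(w_i')^2\lesssim-w_i''w_i$;
\item[(W2)] $\kappa_{1,i}>0$, $\;w_i'\lesssim-w_i''\sqrt{a/\gamma}$, $\;w_i'\sqrt{a/\gamma}\lesssim w_i$, and $u^0\in L^2$.
\end{itemize}
Then $J\in L^1_\loc([0,\infty);L^1)$, and $Z$ solves \eqref{eq:sys} weakly provided that $|R|\lesssim1+|c|^{q_1}+u^{q_2}$. Here $q_1=1+\frac2d$ in case (W1) and $q_1=2+\frac2d$ in case (W2). One may take any $0\le q_2<1+\frac2d$, and $q_2=2+\frac4d$ if $u^0\in L^2$.
\end{itemize}
\end{theorem}

Part (i) contains \cite[Theorem~1.8]{FHKM}; of (H) only the bound $a\gtrsim1$ is retained. Part (ii) contains \cite[Theorem~1.2]{FHKM}. It adds the critical exponents and, in case (W1), which is (H'), it allows $u^0\in L^1$. Under the hypotheses of those two theorems, the further bounds stated there follow from \eqref{eq:laws}, part (i) and \cite[Lemmas~2.1--2.3]{FHKM}. If $u^0\equiv0$, one takes $u\equiv0$. What remains is an isothermal system, which is a special case of the theorem with $u$-independent $w_i$, $a_i$ and $R$.

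It is natural to ask whether (M3) can be omitted, at least when $\M$ is comparable to a scalar multiple of $H^{-1}$. It cannot, and the linear growth in \eqref{eq:cross} is the exact threshold among powers.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $s>1$, $d\ge1$ and $\Omega=(0,\frac\pi2)^d$. There is a system \eqref{eq:sys} with $I=3$, smooth coefficients and $\M\sim\alpha H^{-1}$ which satisfies (B), (R), (M1), (M2) and (M3b), except that $\min\{u,u^2\}$ in \eqref{eq:cross} is replaced by $\min\{u^s,u^2\}$. For some $Z^0\in C^\infty(\overline\Omega;\cZ^\circ)$, this system has no renormalised solution in $C([0,\infty);L^1(\Omega))$ that obeys \eqref{eq:laws}.
\end{theorem}

The function $\alpha$ in this example is not bounded below. We leave open whether (M3) can be weakened when $\alpha\sim1$, and whether (M2) is necessary for existence.

\medskip
\paragraph{\bf Strategy of the proof}
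As in \cite{F15}, a limit of approximate solutions satisfies \eqref{eq:ren} up to defect measures. These vanish once each coordinate function can be truncated with a small defect. The main new ingredient is the choice of truncation: we replace $c_i$ by $w_i(u)\beta(c_i/w_i(u))$, which has the form of a generalised relative entropy. In $Q$ of this function the thermodiffusive cross terms cancel exactly. The remaining variables are cut off on separate scales, using logarithmic cut-offs as in \cite{F17}.

To cut off in $u$ we use level-set estimates from the scalar $L^1$ theory \cite{BG,BM}. In case (M3a) we also need strong convergence of $\nabla u$, whose relevance was recognised in \cite{FHKM}. For Theorem~\ref{thm:sharp} we prescribe a singular solution and then construct the system, an approach familiar from \cite{PS}.

\medskip
\paragraph{\bf Outline and notations}
Section~\ref{sec:tools} contains the pointwise estimates and Section~\ref{sec:approx} the approximation. Theorems~\ref{thm:main}, \ref{thm:weak} and \ref{thm:sharp} are proved in Sections~\ref{sec:ren}, \ref{sec:weak} and \ref{sec:sharp}. Three quoted results are stated in the appendix. We write $\Omega_T=(0,T)\times\Omega$ and $|Z|=|c|+u$. Throughout, $\vartheta\in C^\infty(\R;[0,1])$ equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$.

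\section{Entropy tools}\label{sec:tools}

The statements in this section are algebraic in $(Z,\nabla Z)$. They hold whenever $Z\in\cZ$ and $\nabla c_i=0$ for all $i$ with $c_i=0$. We assume Hypotheses~\ref{hyp}.

\subsection{Entropy production and flux bounds}

Define $K_i=J_i-\mu_iJ_u$ and $\rho=1+\sum_if_i$, so that $\rho\sim_\loc1+|c|$. Since $\nabla c_j=c_j\nabla\log f_j+\mu_j\nabla u$ and $A\mu=\gamma\M e_u$, we have
\[
J_u=a\nabla u+F,\qquad F=\sum_{j=1}^IA_{uj}c_j\nabla\log f_j .
\]

\begin{lemma}\label{l:P}
We have
\begin{equation}\label{eq:P}
\sum_ia_ic_i|\nabla\log f_i|^2+a\gamma|\nabla u|^2\lesssim_\loc P,\qquad
|K_i|^2\lesssim_\loc a_ic_iP,\qquad |J_u|^2\lesssim_\loc\frac a\gamma P,
\end{equation}
with uniform constants if $\M\sim\M_0$. Moreover,
\begin{equation}\label{eq:F}
|F|^2\lesssim\frac{u^2}{1+u}\,aP .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:W} and (M1). For the other two, apply the Cauchy--Schwarz inequality $|e\cdot J|^2\le(e\cdot\M e)P$ with $e=e_i-\mu_ie_u$ and $e=e_u$. In case (M3a), $F$ vanishes unless $u\in[1/u_*,u_*]$. On that interval $\gamma\gtrsim1$, so \eqref{eq:P} gives $|F|^2\lesssim aP$. In case (M3b), use \eqref{eq:cross}, the first bound in \eqref{eq:P} and the Cauchy--Schwarz inequality.
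\end{proof}

Together with (M2), this yields
\begin{equation}\label{eq:alpha}
\frac{\alpha|\nabla f_i|^2}{1+c_i}+\alpha|\nabla u|^2\lesssim_\loc P,\qquad
|K_i|^2\lesssim_\loc\alpha c_i\rho P,\qquad |J_u|^2\lesssim_\loc\alpha\rho P .
\end{equation}

\subsection{Truncation functions}

For $\ve,\delta\in(0,1]$ and $k\in\{4,8,16,\dots\}$ let
\[
\chi_\ve(s)=\vartheta(\ve\log(1+s)),\qquad \beta_\delta(s)=\int_0^s\chi_\delta,\qquad
\theta_k(u)=\vartheta(u/k)\big(1-\vartheta(ku)\big).
\]
The sets $U_k=(1/k,2/k)\cup(k,2k)$ are pairwise disjoint, and for $s\ge0$
\[
(1+s)|\chi_\ve'|+(1+s)^2|\chi_\ve''|\lesssim\ve,\qquad
|\beta_\delta-s\beta_\delta'|\lesssim\delta s,\qquad
u|\theta_k'|+u^2|\theta_k''|\lesssim\one_{U_k}.
\]
Fix $i\le I$. Our truncation of $c_i$ is
\[
b_\delta(Z)=w_i(u)\beta_\delta(f_i).
\]
We also put $G=P+\frac{1+u}{u^2}a|\nabla u|^2$. By \eqref{eq:F},
\begin{equation}\label{eq:G}
\frac{1+u}{u^2}\Big(\frac{|J_u|^2}a+|J_u||\nabla u|\Big)\lesssim G .
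\end{equation}

\begin{lemma}\label{l:trunc}\leavevmode
\begin{itemize}
\item[(i)] $|Q[b_\delta]|\lesssim_\loc\delta P$, with a uniform constant in case (M3b).
\item[(ii)] Let $g\in C^2(\cZ)$ be bounded and vanish for $u$ outside a compact subset of $(0,\infty)$. Suppose that $\alpha|\nabla g(Z)|^2\lesssim P$ and $|J[g]|^2\lesssim\alpha\rho P$. Then
\[
\big|Q[g\chi_\ve(\rho)]-\chi_\ve(\rho)Q[g]\big|\le C_g\ve P .
\]
This applies to $g=\eta(u)$ and to $g=\eta(u)b_\delta$ for $\eta\in C_c^\infty(0,\infty)$.
\item[(iii)] The expression $q_{k,\delta}=Q[\theta_kb_\delta]-\theta_kQ[b_\delta]$ is given by
\begin{equation}\label{eq:q}
q_{k,\delta}=(w_i\theta_k''+2w_i'\theta_k')\beta_\delta\,J_u\cdot\nabla u+\theta_k'\beta_\delta'\,\big(K_i\cdot\nabla u+w_iJ_u\cdot\nabla f_i\big).
\end{equation}
In case (M3b), $|q_{k,\delta}|\le C_\delta\one_{U_k}(u)\,G$.
\end{itemize}
\end{lemma}

\begin{proof}
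We use the rules
\[
Q[gh]=gQ[h]+hQ[g]+J[g]\cdot\nabla h+J[h]\cdot\nabla g,\qquad
Q[\chi\circ g]=\chi'Q[g]+\chi''J[g]\cdot\nabla g .
\]

(i) We have $\partial_{c_i}b_\delta=\beta_\delta'$ and $\partial_ub_\delta=w_i'(\beta_\delta-f_i\beta_\delta')$. Hence
\begin{equation}\label{eq:b}
J[b_\delta]=\beta_\delta'K_i+w_i'\beta_\delta J_u,\qquad
Q[b_\delta]=\beta_\delta''\,K_i\cdot\nabla f_i+w_i''(\beta_\delta-f_i\beta_\delta')\,J_u\cdot\nabla u .
\end{equation}
As $f_i|w_i''|\le\gamma$, it follows that $|Q[b_\delta]|\lesssim\delta(|K_i||\nabla\log f_i|+\gamma|J_u||\nabla u|)$. Now apply \eqref{eq:P}.

(ii) We have $J[f_j]=K_j/w_j$, and the identity $Q[w_jf_j]=0$ gives
\[
-w_jQ[f_j]=\frac{w_j'}{w_j}K_j\cdot\nabla u+w_j'J_u\cdot\nabla f_j+f_jw_j''J_u\cdot\nabla u .
\]
By \eqref{eq:P} and \eqref{eq:alpha} we obtain
\[
\alpha|\nabla\rho|^2\lesssim_\loc\rho P,\qquad |J[\rho]|^2\lesssim_\loc\alpha\rho^2P,\qquad |Q[\rho]|\lesssim_\loc\rho P .
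\]
The difference to be estimated equals
\[
g\chi_\ve'Q[\rho]+g\chi_\ve''J[\rho]\cdot\nabla\rho+\chi_\ve'\big(J[g]\cdot\nabla\rho+J[\rho]\cdot\nabla g\big),
\]
and each term is bounded by $C_g\ve P$. The two examples satisfy the assumptions by \eqref{eq:alpha} and \eqref{eq:b}, since $\nabla b_\delta=w_i\beta_\delta'\nabla f_i+w_i'\beta_\delta\nabla u$ and $f_i\le C_\delta$ wherever $\beta_\delta'\ne0$.

(iii) Formula \eqref{eq:q} is the product rule. The coefficient of $J_u\cdot\nabla u$ is at most $C_\delta\one_{U_k}(1+u)/u^2$ in modulus, so \eqref{eq:G} controls the first term. Let $\Gamma=\gamma+(1+u)/u^2$. In case (M3b), \eqref{eq:P} and \eqref{eq:G} give
\[
\Gamma\big(a|\nabla u|^2+|J_u|^2/a\big)\lesssim G .
\]
Where $\beta_\delta'\ne0$ we have $c_i\le C_\delta w_i$, and therefore
\[
|K_i|^2\le C_\delta a_iw_iP\le C_\delta u^2\Gamma aP,\qquad
|w_i\nabla f_i|^2\le C_\delta\frac{w_i}{a_i}P\le C_\delta\frac{u^2\Gamma}aP .
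\]
Since $|\theta_k'|\lesssim\one_{U_k}/u$, the second term of \eqref{eq:q} is controlled as well.
\end{proof}

\section{Approximation scheme}\label{sec:approx}

Let $\cK_n=[0,n]^I\times[1/n,n]$. Choose $\zeta_n\in C_c^\infty(\cZ;[0,1])$ equal to $1$ on $\cK_n$ and to $0$ outside $\cK_{n+1}$, and set
\[
\bar A^n=\zeta_nA+\big(1-\zeta_n+\tfrac1n\big)\Id,\qquad R^n_i=\zeta_nR_i+\tfrac1n(w_i-c_i).
\]
For an approximate solution $Z^n$, we denote by $P^n$, $P_R^n$, $G^n$, $F^n$ the quantities $\zeta_nP$, $\zeta_nP_R$, $\zeta_nG$, $\zeta_nF$ evaluated along $Z^n$. We put $a^n=(\zeta_na+1-\zeta_n+\frac1n)(Z^n)$.

\begin{proposition}\label{p:approx}
Assume Hypotheses~\ref{hyp}, and let $Z^0:\Omega\to\overline\cZ$ be measurable with $u^0,S(Z^0)\in L^1$. There are continuous matrices $A^n$ with $|A^n-\bar A^n|\le1/n$, and data $Z^{0,n}:\Omega\to\cK_n$ such that $Z^{0,n}\to Z^0$ a.e., $u^{0,n}\to u^0$ in $L^1$ and $\liminf_n\int S(Z^{0,n})\ge\int S(Z^0)$, with the following properties.

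System \eqref{eq:sys} with $(A^n,R^n,Z^{0,n})$ has a weak solution $Z^n\in L^2_\loc([0,\infty);H^1)$ with values in a compact subset of $\cZ^\circ$. It conserves $\int u^n$ and satisfies
\begin{gather}
\int_\Omega S(Z^n(t))\ge\int_\Omega S(Z^{0,n})+\int_0^t\!\!\int_\Omega(P^n+P_R^n),\label{eq:Sn}\\
\int_\Omega\Theta(u^n(t))+\int_0^t\!\!\int_\Omega\Theta''(u^n)(a^n\nabla u^n+F^n)\cdot\nabla u^n=\int_\Omega\Theta(u^{0,n})\le\int_\Omega\Theta(u^0)\label{eq:En}
\end{gather}
for every convex $\Theta\in W^{2,\infty}_\loc(0,\infty)$ with $\Theta(1)=\Theta'(1)=0$.
\end{proposition}

\begin{proof}
\underline{Step 1: The coefficients near $c_i=0$.}
Fix $n$ and work on $\cK_{n+1}$. The $i$-th column of $H^{-1}$ is $O(c_i)$. The same then holds for the $i$-th column of $\M$ and, by symmetry, for its $i$-th row. From $A=\M H$ and $\M_{ii}\ge0$ we get
\[
A_{iu}=O(c_i),\qquad c_jA_{ij}=O(c_i)\quad(j\le I),\qquad A_{ii}\ge-Cc_i .
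\]
For $j\le I$ with $j\ne i$, continuity forces $A_{ij}=0$ on $\{c_i=0\}$. Hence $c_jA_{ij}^2=o(c_i)$ uniformly as $c_i\to0$. Moreover, (R) implies $R_i\ge0$ on $\{c_i=0\}$.

Define $A^n$ by multiplying the entries $\bar A^n_{ij}$ with $i\le I$ and $j\ne i$ (including $j=u$) by $1-\vartheta(c_i/\delta)$. Write $|\nabla Z|_H^2=\nabla Z:H\nabla Z$. On $\cK_{n+1}\cap\cZ^\circ$,
\[
\sqrt{c_i}\,|\nabla W_i|+|\nabla c_j|/\sqrt{c_j}+|\nabla u|\le C_n|\nabla Z|_H .
\]
The modification therefore changes $\nabla Z:H\bar A^n\nabla Z$ by $o(1)|\nabla Z|_H^2$ as $\delta\to0$. We choose $\delta=\delta_n\le1/n$ so small that $|A^n-\bar A^n|\le1/n$, that
\begin{equation}\label{eq:coerc}
\nabla Z:HA^n\nabla Z\ge\zeta_nP+\tfrac1{2n}|\nabla Z|_H^2\qquad\text{in }\cZ^\circ,
\end{equation}
and that $A^n_{ii}\ge0$ and $R_i^n\ge0$ whenever $c_i\le\delta$ and $u\ge\frac1{n+2}$. We also require that replacing each $c_i$ by $\max\{c_i,\delta\}$ changes $S$ by at most $1/n$ on $\cK_n$.

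\underline{Step 2: The data.}
Where $Z^0\in[0,n]^{I+1}$, let $c_i^{0,n}=\max\{c_i^0,\delta\}$ and $u^{0,n}=\max\{u^0,1/n\}$. Elsewhere let $Z^{0,n}=(1,\dots,1)$. Since $S$ increases in $u$, the asserted convergence properties follow. Also $\Theta(u^{0,n})\le\Theta(u^0)$.

\underline{Step 3: Existence.}
Let $D=\prod_j(l_j,r_j)$ be the box $(\delta/2,L)^I\times(\frac1{n+2},n+2)$, where $L>n+1+\max_iw_i(n+2)$. Put
\[
B(z)=\sum_j\big(\lambda(z_j-l_j)+\lambda(r_j-z_j)\big).
\]
Near the faces $z_j=l_j$ and $z_j=r_j$, the $j$-th row of $A^n$ is diagonal with a non-negative entry, and the $j$-th reaction term does not point outwards. Thus $v\cdot D^2B\,A^nv\ge-C|v|^2$ and $D_cB\cdot R^n\le C$ in $D$. The function $h=C-S+\ve B$ is strictly convex, and $|Dh|\to\infty$ at $\partial D$, so $Dh:D\to\R^{I+1}$ is bijective. By \eqref{eq:coerc}, Lemma~\ref{l:J} applies if $\ve>0$ is small.

We obtain a solution with values in $\overline D$ which lies in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ for all $T$. The standard chain rule is valid in this class. It gives \eqref{eq:En} and, with \eqref{eq:coerc} and $(c_i-w_i)\log f_i\ge0$, also \eqref{eq:Sn}.
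\end{proof}

The chain rule also shows that $Z^n$ satisfies \eqref{eq:ren} with $(A^n,R^n,Z^{0,n})$, for every $C^2$ function $\xi$. Since $\sigma\le C(1+u)$, it follows from \eqref{eq:S} and \eqref{eq:Sn} that
\begin{equation}\label{eq:unif}
\sup_t\int_\Omega\Big(u^n+\sum_iw_i(u^n)\lambda(f_i^n)\Big)+\int_0^\infty\!\!\int_\Omega P^n\le C .
\end{equation}
We shall combine this with the elementary inequality
\begin{equation}\label{eq:cL}
c_i\le Lw_i+\frac{w_i\lambda(f_i)}{\log L-1}\qquad(L>e).
\end{equation}

\section{Construction of renormalised solutions}\label{sec:ren}

In this section the assumptions of Theorem~\ref{thm:main} are in force. In particular, $u^0>0$ a.e.

\subsection{Convergence of a subsequence}

\begin{lemma}\label{l:tight}
Along a subsequence, the numbers
\[
e_k=\limsup_{n\to\infty}\iint_{\{u^n\in U_k\}}G^n
\]
tend to zero as $k\to\infty$, and
\begin{equation}\label{eq:tight}
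\lim_{k\to\infty}\limsup_{n\to\infty}\,\sup_t\int_{\{Z^n(t)\notin\cK_k\}}(1+|Z^n(t)|)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Pass to a subsequence along which $p_k=\lim_n\iint_{\{u^n\in U_k\}}P^n$ exists for every $k$. By \eqref{eq:unif}, $\sum_kp_k<\infty$.

Define $\Theta_k$ by $\Theta_k''=\frac{1+u}{u^2}\one_{U_k}$ and $\Theta_k(1)=\Theta_k'(1)=0$. Then
\[
(1+u)\one_{\{u\notin(1/k,2k)\}}\lesssim\Theta_k(u)\lesssim(1+u)\one_{\{u\notin[2/k,k]\}} .
\]
In particular $\int\Theta_k(u^0)\to0$. By \eqref{eq:En}, \eqref{eq:F} and Young's inequality,
\[
\sup_t\int_\Omega\Theta_k(u^n)+\iint_{\{u^n\in U_k\}}G^n\lesssim\int_\Omega\Theta_k(u^0)+\iint_{\{u^n\in U_k\}}P^n .
\]
This proves $e_k\to0$ and controls both tails of $u^n$. The tails of $c^n$ are then controlled by \eqref{eq:unif}, \eqref{eq:cL} and $w_i\lesssim1+u$.
\end{proof}

\begin{lemma}\label{l:conv}
Along a further subsequence, $Z^n\to Z$ a.e.\ and in $L^1(\Omega_T)$ for every $T$. The limit has values in $\cZ$ a.e., and $\xi(Z)\in L^2(0,T;H^1)$ for $\xi\in C^2_c(\cZ)$. Moreover,
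\begin{equation}\label{eq:weak}
g(Z^n)\nabla Z^n\rightharpoonup g(Z)\nabla Z\quad\text{in }L^2(\Omega_T)\qquad\text{for all }g\in C_c(\cZ).
\end{equation}
The relations \eqref{eq:laws} hold for a.e.\ $t$, and $\iint_{\{u\in U_k\}}G\le e_k$.
\end{lemma}

\begin{proof}
On compact subsets of $\cZ$ we have $|\nabla Z|^2\le CP$, by \eqref{eq:alpha}. Hence $\xi(Z^n)$ is bounded in $L^2(0,T;H^1)$. By the approximate version of \eqref{eq:ren}, its time derivative is bounded in $L^2(0,T;(H^1)^*)+L^1(\Omega_T)$. The Aubin--Lions--Simon lemma \cite{Si} shows that $\zeta_k(Z^n)Z^n$ is precompact in $L^2(\Omega_T)$ for each $k$. With \eqref{eq:tight} this gives the convergence of $Z^n$, and $Z\in\cZ$ a.e. To obtain \eqref{eq:weak}, write $g(Z^n)\nabla Z^n=g(Z^n)\nabla(\zeta_k(Z^n)Z^n)$ with $k$ large.

Energy conservation passes to the limit. Fatou's lemma applies to $C(1+u^n)-S(Z^n)$ and to $P_R^n$. For a bounded measurable matrix field $X$ and $n>m$,
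\[
P^n\ge\zeta_m(Z^n)\big(2X:A(Z^n)\nabla Z^n-X:\M(Z^n)X\big).
\]
The right-hand side converges weakly in $L^2(\Omega_T)$. Choosing $X=\nabla W\one_{\{|\nabla W|\le m\}}$ and letting $m\to\infty$ proves lower semicontinuity of the integral of $P$. The same argument works with the additional factor $\one_{U_k}(u^n)\one_{U_k}(u)$, which converges a.e.\ to $\one_{U_k}(u)$. The other term in $G$ is lower semicontinuous by \eqref{eq:weak}.
\end{proof}

\subsection{Defect measures}

Fix $T>0$. For a quadratic form $q$ in $\nabla Z$ with coefficients in $C_c(\cZ)$, define the seminorm
\[
\df(q)=\sup_\psi\,\limsup_{n\to\infty}\Big|\iint\psi\,\big(q(Z^n,\nabla Z^n)-q(Z,\nabla Z)\big)\Big| ,
\]
where the supremum is over $\psi\in C_c^\infty([0,T)\times\overline\Omega)$ with $|\psi|\le1$. By \eqref{eq:unif} and Lemma~\ref{l:conv},
\begin{equation}\label{eq:dsmall}
|q|\le C_1P+C_2\one_{U_k}(u)G\qquad\Longrightarrow\qquad\df(q)\lesssim C_1+C_2e_k .
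\end{equation}
For $\varphi\in C^2_c(\cZ)$ write $\df[\varphi]=\df(Q[\varphi])$. Since $A^n\to A$ and $R^n\to R$ locally uniformly in $\cZ$, every term in the equation for $\varphi(Z^n)$ other than the quadratic one converges to its natural limit. Consequently $\varphi(Z)$ satisfies \eqref{eq:ren} on $[0,T)\times\overline\Omega$ up to a Radon measure of total variation $\df[\varphi]$. We must show that $\df[\varphi]=0$.

Call a coordinate $z_j$ \emph{good} if, for every compact $\cK\subset\cZ$,
\[
\inf\{\df[\Phi]:\ \Phi\in C_c^2(\cZ),\ \Phi=z_j\text{ on }\cK\}=0 .
\]

\begin{lemma}\label{l:good}
Let $\xi\in C_c^\infty(\R^N)$ be a function of $N$ good coordinates. Then $\df[\xi\varphi]\le C_\xi\,\df[\varphi]$ for all $\varphi\in C_c^2(\cZ;[0,1])$.
\end{lemma}

\begin{proof}
Choose $\Phi_1,\dots,\Phi_N$ equal to these coordinates on $\supp\varphi$, with $\df[\Phi_j]$ arbitrarily small. Then $\xi\varphi=\Xi(\Phi,\varphi)$, where $\Xi(y,s)=\xi(y)\,s\,\vartheta(|s|)$. Lemma~\ref{l:F} gives $\df[\xi\varphi]\le C_\xi(\df[\varphi]+\sum_j\df[\Phi_j])$.
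\end{proof}

From now on $\chi_\ve$ stands for $\chi_\ve(\rho)$.

\begin{lemma}\label{l:u}
The coordinate $u$ is good, and
\begin{equation}\label{eq:one}
\lim_{k\to\infty}\limsup_{\ve\to0}\df[\theta_k\chi_\ve]=0 .
\end{equation}
In case (M3a), let $g\in C_c(\cZ)$ be supported in $\{u\notin[1/u_*,u_*]\}$. Then $g(Z^n)\nabla u^n\to g(Z)\nabla u$ strongly in $L^2(\Omega_{T'})$ for every $T'<T$.
\end{lemma}

\begin{proof}
Let $\Theta\in C^\infty(0,\infty)$ have compactly supported second derivative. For large $k$,
\[
|(\theta_k\Theta)''-\Theta''|\le C_\Theta\frac{1+u}{u^2}\one_{U_k}.
\]
Lemma~\ref{l:trunc}(ii), \eqref{eq:G} and \eqref{eq:dsmall} therefore give
\begin{equation}\label{eq:Theta}
\limsup_{\ve\to0}\df\big(Q[\theta_k\Theta\chi_\ve]-\chi_\ve\Theta''J_u\cdot\nabla u\big)\le C_\Theta e_k .
\end{equation}
The choices $\Theta(u)=u$ and $\Theta=1$ prove the first two assertions.

Let $\eta\in C_c^\infty(0,\infty)$. For large $k$ we have $\eta\chi_\ve=\eta\,\theta_k\chi_\ve$. By Lemma~\ref{l:good} and \eqref{eq:one}, $\df[\eta\chi_\ve]\to0$ as $\ve\to0$. Use this with $\eta=\theta_k\Theta$ in \eqref{eq:Theta}, and let $k\to\infty$. We find
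\begin{equation}\label{eq:nodef}
\lim_{\ve\to0}\df(\chi_\ve\Theta''J_u\cdot\nabla u)=0 .
\end{equation}

In case (M3a), choose $\Theta''\ge0$ equal to $0$ on $[1/u_*,u_*]$ and to $1$ on $\supp g$. Then $\chi_\ve\Theta''J_u\cdot\nabla u=|V|^2$, where $V=(\chi_\ve\Theta''a)^{1/2}\nabla u$. The corresponding fields $V^n$ converge weakly to $V$, so
\[
\limsup_n\|V^n-V\|^2_{L^2(\Omega_{T'})}\le\df(|V|^2).
\]
For small $\ve$ we have $g\nabla u=(g/\sqrt a)V$, and the factor $g/\sqrt a$ is bounded, continuous and independent of $\ve$. The claim now follows from \eqref{eq:nodef}.
\end{proof}

\subsection{Proof of the existence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $c_i$ is good. The function $\Phi=\theta_kb_\delta\chi_\ve$ belongs to $C_c^2(\cZ)$. It equals $c_i$ on a given compact set once $k$ is large and $\delta,\ve$ are small. By Lemma~\ref{l:trunc}(ii),
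\[
\df[\Phi]\le\df(\chi_\ve\theta_kQ[b_\delta])+\df(\chi_\ve q_{k,\delta})+C_{k,\delta}\,\ve .
\]

In case (M3a), take $k>2u_*$. Then $J_u=a\nabla u$ on $\{u\in U_k\}$, so each term in \eqref{eq:q} contains a factor $\nabla u$. By Lemma~\ref{l:u} and \eqref{eq:weak}, $\df(\chi_\ve q_{k,\delta})=0$. With Lemma~\ref{l:trunc}(i) we obtain
\[
\df[\Phi]\le C_k\delta+C_{k,\delta}\,\ve ,
\]
and we choose $k$, $\delta$, $\ve$ in this order. In case (M3b), Lemma~\ref{l:trunc}(i) and (iii) give
\[
\df[\Phi]\le C\delta+C_\delta e_k+C_{k,\delta}\,\ve ,
\]
and we choose $\delta$, $k$, $\ve$ in this order.

Thus all coordinates are good. Let $\xi\in C_c^\infty(\cZ)$, extended to an element of $C_c^\infty(\R^{I+1})$. On $\cZ$ we have $\xi=\xi\,\theta_k\chi_\ve$ for large $k$ and small $\ve$. Lemma~\ref{l:good} and \eqref{eq:one} yield $\df[\xi]=0$. As $T$ was arbitrary, $Z$ is a renormalised solution.

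Finally, apply Lemma~\ref{l:Por} to $\phi(x)\zeta_k(Z)Z$ with $\phi\in C_c^\infty(\Omega)$. Since $\zeta_k(Z)Z$ is bounded, it belongs to $C([0,\infty);L^1(\Omega))$. By \eqref{eq:tight} and Fatou's lemma, $\zeta_k(Z)Z\to Z$ in $L^\infty(0,\infty;L^1)$. Hence $Z\in C([0,\infty);L^1)$ and $Z(0)=Z^0$. Continuity and Fatou's lemma extend \eqref{eq:laws} to all $t$.
\end{proof}

\section{Zero energy and global weak solutions}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Hypotheses~\ref{hyp} hold with $\alpha=1$, so Proposition~\ref{p:approx} applies. Now $F=0$, $a^n\gtrsim1$, and the constants in \eqref{eq:P} are uniform. Taking for $\Theta$ in \eqref{eq:En} the squared distance to $[1/n,n]$ shows that $1/n\le u^n\le n$. Hence, on $\{|Z^n|\le E\}$, we have $\zeta_n(Z^n)=1$ for $n\ge E$, and $A^n-A$ and $R^n-R$ tend to zero uniformly.

\underline{Step 1: Estimates up to $u=0$.}
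Put $\omega=1+|\sigma''|+\sum_i(w_i')^2$. We use \eqref{eq:En} with $\Theta''=\omega\one_{(0,\delta)}$, $\delta<1$, and with $\Theta''=k^{-1}\one_{(0,2k)}$. In the first case $\Theta\lesssim1+|\sigma|$, because $\int_0^1s\,w_i'(s)^2\,ds\le w_i(1)^2$. In the second case $\Theta\lesssim1+u$. Since $S\le\sigma\le C(1+u)$, we have $\sigma(u^0)\in L^1$. Dominated convergence gives
\begin{equation}\label{eq:ends}
\lim_{\delta\to0}\sup_n\iint_{\{u^n<\delta\}}\omega a^n|\nabla u^n|^2=0,\qquad
\lim_{k\to\infty}\sup_n\frac1k\iint_{\{u^n<2k\}}a^n|\nabla u^n|^2=0 .
\end{equation}
We decompose
\begin{equation}\label{eq:split}
\nabla Z=\big((w_i\nabla f_i)_i,0\big)+\mu\nabla u,\qquad J=\big((K_i)_i,0\big)+a\mu\nabla u .
\end{equation}
By \eqref{eq:P},
\begin{equation}\label{eq:Kf}
|w_i\nabla f_i|^2\lesssim(1+c_i)P,\qquad |K_i|^2\lesssim(1+c_i)^2P,\qquad |K_i||w_i\nabla f_i|\lesssim c_iP .
\end{equation}
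On bounded subsets of $\cZ$ the $f_i$ are bounded. There $\gamma+|\mu|^2\lesssim\omega$ and, by assumption, $a|\mu|^2\lesssim\gamma$. Thus
\begin{equation}\label{eq:mu}
(1+a^2)|\mu|^2\le C_E\,\omega a\qquad\text{for }|Z|\le E .
\end{equation}
It follows that $\nabla Z^n$ and $A^n\nabla Z^n$ are bounded in $L^2$ on $\{|Z^n|\le E\}$. Also $|a^n\nabla u^n|^2\lesssim(1+u^n)^2P^n+|\nabla u^n|^2$. Hence $\nabla u^n$ and $a^n\nabla u^n$ are bounded in $L^2$ on the larger set $\{u^n\le E\}$.

\underline{Step 2: Compactness and positivity.}
The functions $u^n(t)$ are uniformly integrable, by \eqref{eq:En} and the de la Vall\'ee Poussin criterion. By \eqref{eq:cL}, so are the $c^n(t)$. The compactness argument of Lemma~\ref{l:conv}, applied to $\vartheta(|Z^n|/k)Z^n$, gives a limit $Z$ with values in $\overline\cZ$ that conserves energy.

With $\Theta=(1-u/\delta)_+^2$ in \eqref{eq:En} we see that $\min\{u/\delta,1\}$ is bounded in $L^2(0,T;H^1)$ uniformly in $\delta$. So $\one_{\{u>0\}}\in L^2(0,T;H^1)$, and this function is constant in $x$ for a.e.\ $t$. Since $\int u(t)=\int u^0>0$, we conclude that $u>0$ a.e.

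Now \eqref{eq:weak} and \eqref{eq:laws}, for a.e.\ $t$, follow as before. Multiplication by $\zeta_m(Z^n)$ identifies the weak limits of the $L^2$-bounded expressions in Step 1. The inequalities \eqref{eq:En} and \eqref{eq:ends} pass to the limit by lower semicontinuity. In particular, $\Theta=(u-1)^2$ gives the bounds in (i).

\underline{Step 3: The energy equation.}
Let $\eta\in C_c^\infty([0,\infty))$. By Step 1, the function $\eta(u)$ satisfies \eqref{eq:ren} up to the measure
\[
\lim_n\big(\eta''(u^n)a^n|\nabla u^n|^2-\eta''(u)a|\nabla u|^2\big).
\]
For $\eta=\vartheta(u/k)$ and $\eta=u\vartheta(u/k)$, its total variation tends to zero as $k\to\infty$, by \eqref{eq:ends}. The proof of Lemma~\ref{l:good} then shows that it vanishes for every $\eta$. If $u^0\in L^2$, then $|a\nabla u|\lesssim(1+u)P^{1/2}\in L^1(\Omega_T)$. Taking $\eta=u\vartheta(u/k)$ and $k\to\infty$ gives the weak energy equation.

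Next choose $\eta$ convex with $\eta''=1$ on $[0,E]$. Then $(\eta''(u^n)a^n)^{1/2}\nabla u^n$ converges weakly and without loss of norm, hence strongly in $L^2(\Omega_T)$. By \eqref{eq:ends} and \eqref{eq:mu}, the two terms containing $\nabla u$ in \eqref{eq:split} converge strongly in $L^2(\Omega_T)$ after multiplication by any $g\in C_c(\overline\cZ)$.

\underline{Step 4: Proof of (i).}
By Step 3, for $\Phi\in C_c^\infty(\overline\cZ)$ the only part of $Q[\Phi]$ that contributes to the defect is
\[
\sum_{j,l\le I}\partial_j\partial_l\Phi\;K_j\cdot w_l\nabla f_l .
\]
Take $\Phi=g\,\vartheta(u/k)\,\chi_\ve(|c|)$, where $g$ is $1$, $u$ or $\beta_\delta(c_i)$. By \eqref{eq:Kf}, the sum is bounded by $(C\delta+C_{k,\delta}\,\ve)P$. Thus the constant $1$ and all coordinates have truncations with arbitrarily small defect on every compact subset of $\overline\cZ$. The proof of Lemma~\ref{l:good} gives \eqref{eq:ren} for all $\xi\in C_c^\infty(\overline\cZ)$. Continuity in time, and \eqref{eq:laws} for all $t$, follow as in Section~\ref{sec:ren}, using $\vartheta(|Z|/k)Z$.

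\underline{Step 5: Proof of (ii).}
In case (W1) we have $\mu_i^2\lesssim c_i\gamma$. In case (W2) we have $\mu_i^2\lesssim a\gamma$ and $a\mu_i^2\lesssim c_i^2\gamma$. Hence \eqref{eq:P} and \eqref{eq:split} give
\begin{align*}
\text{(W1):}&\quad|\nabla c_i|+|J_i|\lesssim(c_iP)^{1/2},\quad|J_u|\lesssim|\nabla u|;\\
\text{(W2):}&\quad|\nabla c_i|\lesssim P^{1/2},\quad|J|\lesssim(1+|Z|)P^{1/2}.
\end{align*}
In both cases $\nabla\vartheta(|Z|/E)\to0$ in $L^2$ as $E\to\infty$. Removing this cut-off shows that $\sqrt{c_i}$, respectively $c_i$, belongs to $L^2(0,T;H^1)$ in the usual sense. The Gagliardo--Nirenberg inequality yields $c\in L^{q_1}(\Omega_T)$, and $u\in L^{2+4/d}(\Omega_T)$ if $u^0\in L^2$.

For $u^0\in L^1$, the choice $\Theta''=(1+u)^{-1-\ve}$ gives $(1+u)^{(1-\ve)/2}\in L^2(0,T;H^1)$. As in \cite{BG}, it follows that $u\in L^{1-\ve+2/d}(\Omega_T)$ for small $\ve>0$, and then $\nabla u\in L^1(\Omega_T)$ by the Cauchy--Schwarz inequality. So $J$ and $R(Z)$ are integrable on $\Omega_T$.

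Finally take $\xi=z_j\vartheta(|z|/E)$ in \eqref{eq:ren}. The term $Q[\xi]$ is supported in $\{E\le|Z|\le2E\}$. It is bounded by $C(P+E^{-1}|\nabla u|^2)$ in case (W1), and by $C(P+|\nabla u|^2)$ in case (W2). By \eqref{eq:ends} and (i), it tends to zero in $L^1(\Omega_T)$ as $E\to\infty$. The other terms converge by dominated convergence.
\end{proof}

\section{Optimality of the coupling condition}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. Fix $\nu\in(0,1)$ with $2-\nu\le s$, put $\kappa=(1-\nu)/4$, and let
\[
\hat\sigma(u)=\log u,\qquad w_1=w_2=u^\nu,\qquad w_3=1 .
\]
We construct a classical solution $\tilde Z$ on the time interval $[0,1)$ that depends only on $t$ and $x=x_1\in[0,\frac\pi2]$. The first two species pump energy towards $x=0$, and the third serves as a clock.

\subsection{A concentrating solution}\leavevmode

\underline{Step 1: The energy.}
Let $\ell(t)=\frac12(1-t)^m$ with an integer $m\ge1/(2\kappa)$. Set
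\[
r=(\sin^2x+\ell^2\cos^2x)^{1/2},\qquad p_\ell=\frac\ell{r^2},\qquad q=\frac{\sin x\cos x}r,
\]
and
\[
\tilde u=1+\ell+p_\ell+\int_\ell^1p_{\ell'}\,d\ell' .
\]
The primitive of $p_\ell$ is $\omega=\arctan(\ell^{-1}\tan x)$. Thus $p_\ell\to\frac\pi2\delta_0$ as $\ell\to0$, and $\tilde u(t)$ has no limit in $L^1$ as $t\to1$. Differentiating gives
\[
\partial_t\tilde u=\partial_xj,\qquad j=|\dot\ell|\,(\omega-x+q/r).
\]
Since $\sin(\omega-x)=(1-\ell)q$, we have $0\le j\lesssim|\dot\ell|q/r$. From $\tilde u\ge\ell/r^2$ and $r\ge\ell$ we get $\tilde u^{-2\kappa}|\dot\ell|/r\le|\dot\ell|\ell^{2\kappa-1}\lesssim1$. Therefore
\begin{equation}\label{eq:j}
0\le\tilde u^{\nu-1}j\lesssim h/N,\qquad\text{where }h=N\tilde u^{-2\kappa}q
\end{equation}
and $N$ is a large constant. We also have $\partial_x\tilde u\le0$. Moreover $\partial_xq\ge-1$, because $(\sin x)/r$ is non-decreasing and at most $1$.

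\underline{Step 2: The species.}
Let $y(\tau)=(\cos\tau,\sin\tau)$, always evaluated at $\tau=\log u$, and let $\Psi(u)=u^\nu(e^{y_1},e^{y_2})$. Define
\begin{gather*}
(\tilde c_1,\tilde c_2)=\Psi(\tilde u),\qquad\tilde c_3=e+(N+1)(1-t),\\
(\tilde J_1,\tilde J_2)=\Psi'(\tilde u)j+h\,(y-\kappa y'),\qquad\tilde J_3=0,\qquad\tilde J_u=j,
\end{gather*}
and $\tilde R_i=\partial_t\tilde c_i-\partial_x\tilde J_i$. All fluxes vanish at $x=0$ and $x=\frac\pi2$. Using $y''=-y$, $|\Psi''|\lesssim u^{\nu-2}$ and \eqref{eq:j}, we compute
\begin{align*}
-y\cdot(\tilde R_1,\tilde R_2)&=y\cdot\Psi''(\tilde u)\,j\,\partial_x\tilde u+\partial_xh+\kappa h\,\frac{\partial_x\tilde u}{\tilde u}\\
&=N\tilde u^{-2\kappa}\partial_xq+\big(\kappa+O(N^{-1})\big)h\,\frac{|\partial_x\tilde u|}{\tilde u}\ \ge\ -N
\end{align*}
for large $N$. As $-\tilde R_3\log\tilde c_3\ge N+1$, we have $P_R\ge1$ along $\tilde Z$.

\underline{Step 3: The mobility along $\tilde Z$.}
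Let $L$ be the matrix with columns $\sqrt{c_1}e_1$, $\sqrt{c_2}e_2$, $\sqrt{c_3}e_3$, $\gamma^{-1/2}\mu$, so that $LL^T=H^{-1}$. Along $\tilde Z$, put
\[
X=L^T\partial_x\tilde W=\big((\sqrt{c_i}\,\partial_x\log f_i)_i,\sqrt\gamma\,\partial_x\tilde u\big),\qquad
Y=L^{-1}\tilde J=\big((K_i/\sqrt{c_i})_i,\sqrt\gamma\,j\big).
\]
Here $X_3=Y_3=0$, $\gamma\sim\tilde u^{\nu-2}$ and $(K_1,K_2)=h(y-\kappa y')+O(h/N)$. For large $N$ we obtain
\[
|X|\sim\tilde u^{\nu/2-1}|\partial_x\tilde u|,\qquad|Y|\sim h\tilde u^{-\nu/2},\qquad
X\cdot Y=\big(\kappa+O(N^{-1})\big)h\frac{|\partial_x\tilde u|}{\tilde u}\gtrsim|X||Y| .
\]
Fix such an $N$ and define
\[
\alpha=\frac{|Y|}{|X|},\qquad B=\frac{Y\otimes Y}{\alpha\,X\cdot Y}+\Id-\frac{X\otimes X}{|X|^2}.
\]
Then $B$ is symmetric, $B\sim\Id$, $Be_3=e_3$ and $\alpha BX=Y$.

\underline{Step 4: The system.}
Let $\Lambda=([0,1]\times[0,\frac\pi2])\setminus\{(1,0)\}$. The functions $\tilde Z$, $\tilde R$, $X/\sin2x$ and $Y/\sin2x$ are smooth on $\Lambda$ and even about both endpoints in $x$. The last two do not vanish. Hence $\tilde Z$, $\tilde R$, $\alpha$ and $B$ are smooth functions of $(t,\sin^2x)$.

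The clock $\tilde c_3$ determines $t$, and the derivative of $\tilde u$ with respect to $\sin^2x$ is strictly negative. Furthermore $\tilde u\to\infty$ as $(t,x)\to(1,0)$, by Fatou's lemma applied to the integral term. Thus $(t,\sin^2x)\mapsto\tilde Z$ is a proper embedding. Its image $\Sigma\subset\cZ^\circ$ is closed, and we may regard $\tilde R$, $\alpha$ and $B$ as smooth functions on $\Sigma$.

Extend $\alpha$ to a positive smooth function on $\cZ$. Extend $B$ and $\tilde R$ smoothly, keeping $B=B^T$, $Be_3=e_3$ and $\tilde R_3=-(N+1)$. Near $\Sigma$ we still have $B\sim\Id$ and $P_R>0$. With a scalar cut-off we interpolate to $B=\Id$ and $R=0$ outside a closed neighbourhood $\mathcal N$ of $\Sigma$. We take $\mathcal N$ so thin that $u\ge\frac12$ and $f_i\sim1$ on $\mathcal N$, and that
\begin{equation}\label{eq:N}
\mathcal N\cap\{c_3\ge e+\delta\}\ \text{ is compact for every }\delta>0 .
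\end{equation}

Set $\M=\alpha LBL^T$. Then $\M\sim\alpha H^{-1}$, and $A=\alpha LBL^{-1}$ is smooth and equals $\alpha\,\Id$ outside $\mathcal N$. On $\mathcal N$,
\[
c_jA_{uj}^2=\alpha^2B_{uj}^2/\gamma\lesssim\alpha^2u^{2-\nu}\lesssim\alpha^2\min\{u^s,u^2\}.
\]
All hypotheses in Theorem~\ref{thm:sharp} therefore hold with $a_i=a=\alpha$. By construction, $\tilde Z$ is a classical solution for $t<1$. Note also that $J_3=\alpha\nabla c_3$ and $-(N+1)\le R_3\le0$ in all states.

\subsection{Uniqueness up to the concentration time}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $Z\in C([0,\infty);L^1)$ be a renormalised solution with datum $\tilde Z(0)$ that satisfies \eqref{eq:laws}. We show that $Z=\tilde Z$ on $\Omega_T$ for every $T<1$. This contradicts the continuity of $u$ at $t=1$.

By \eqref{eq:laws}, $P\in L^1(\Omega_T)$. For any function $g$ of the state,
\[
\alpha|\nabla g(Z)|^2+|J[g]|^2/\alpha\lesssim|L^TDg|^2P .
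\]
For our entropy, $|L^Te_i|^2=c_i+\mu_i^2/\gamma\lesssim c_i$ and $|L^Te_u|^2=1/\gamma\le u^2$. Let $g=\phi(z_j)$, where $\phi\in C^2([0,\infty))$ has compactly supported derivative. Then
\[
|Q[g]|\le C_\phi P,\qquad|Q[\theta_kg]-\theta_kQ[g]|\le C_\phi\one_{U_k}(u)P,
\]
and Lemma~\ref{l:trunc}(ii) applies to $\theta_kg$. Also $\chi_\ve(\rho)=1$ near $\mathcal N$ for small $\ve$. Insert $\xi=\theta_kg\chi_\ve(\rho)$ into \eqref{eq:ren}, with test functions independent of $x$. Letting $\ve\to0$ and then $k\to\infty$, we obtain
\begin{equation}\label{eq:phi}
\frac d{dt}\int_\Omega\phi(Z_j)=-\int_\Omega\phi''(Z_j)J_j\cdot\nabla Z_j+\int_\Omega\phi'(Z_j)R_j(Z),
\end{equation}
provided that the last integrand is bounded; here $R_u=0$. For $j=3$, approximation by sums of products extends this to time-dependent $\phi$, with the extra term $\int\partial_t\phi$.

Take $j=3$ and $\phi=(\tilde c_3(t)-c_3)_+^3$. Since $J_3=\alpha\nabla c_3$ and $R_3\ge-(N+1)$, the integral of $\phi$ does not increase. Hence $c_3\ge\tilde c_3(T)>e$ in $\Omega_T$. By \eqref{eq:N} there is a box $[l,l']^4$, with $l>0$, which contains $\tilde Z(\Omega_T)$ and has the following property: $J=\alpha\nabla Z$ and $R(Z)=0$ at a.e.\ point of $\Omega_T$ where $Z$ lies outside the box.

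The choice $\phi=(l-z_j)_+^3$ in \eqref{eq:phi} now gives $Z_j\ge l$. Let $\phi_0$ be smooth, concave and eventually constant, with $\phi_0(z)=z$ for $z\le l'$ and $\phi_0(z)<z$ for $z>l'$. By \eqref{eq:phi} and energy conservation,
\[
\int_\Omega\phi_0(u(t))\ge\int_\Omega u^0=\int_\Omega u(t),
\]
so $u\le l'$. For $c_i$ take $\phi=\beta_\delta-\phi_0$, which vanishes on $[0,l']$ if $\delta$ is small. This gives
\[
\int_\Omega\phi(c_i(t))\le C\delta\iint_{\Omega_T}\alpha\frac{|\nabla c_i|^2}{c_i}\le C\delta\iint_{\Omega_T}P .
\]
Letting $\delta\to0$ shows that $c_i\le l'$.

Thus $Z$ is a weak solution in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ with values in the box. The usual relative entropy argument (cf.\ \cite{F17,H}) applies. The quantity
\[
\mathcal E=\int_\Omega\big(S(\tilde Z)-S(Z)-\tilde W\cdot(Z-\tilde Z)\big)
\]
is comparable to $\|Z-\tilde Z\|_{L^2}^2$, and
\begin{align*}
\dot{\mathcal E}&=\langle\partial_t(Z-\tilde Z),W-\tilde W\rangle+\int_\Omega\partial_t\tilde Z\cdot\big(W-\tilde W-H(\tilde Z)(Z-\tilde Z)\big)\\
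&\le-\int_\Omega\big(\M(Z)\nabla W-\M(\tilde Z)\nabla\tilde W\big):\nabla(W-\tilde W)+C\mathcal E\ \le\ C\mathcal E .
\end{align*}
Here we used that $\M$ and $R$ are Lipschitz on the box, that $\M$ is uniformly positive definite there, and that $\tilde Z$ is smooth on $\overline{\Omega_T}$. Gronwall's lemma gives $Z=\tilde Z$.
\end{proof}

\appendix
\section{Some auxiliary results}

The first lemma is a special case of J\"ungel's boundedness-by-entropy theorem.

\begin{lemma}[{\cite[Theorem~2]{J}}]\label{l:J}
Let $D\subset\R^N$ be a bounded open box, and let $A$ and $R$ be continuous on $\overline D$. Suppose that $h\in C^2(D;[0,\infty))$ is convex, that $Dh:D\to\R^N$ is bijective, and that $v\cdot D^2h\,Av\gtrsim|v|^2$ and $R\cdot Dh\le C$ in $D$. Then, for every measurable datum with values in $D$, the no-flux problem for $\partial_tZ=\divv(A(Z)\nabla Z)+R(Z)$ has a global weak solution with values in $\overline D$. It belongs to $L^2(0,T;H^1)\cap H^1(0,T;(H^1)^*)$ for all $T$.
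\end{lemma}

\begin{lemma}[{\cite[Lemma~4]{F15}}]\label{l:F}
Let $v\in L^2(0,T;H^1(\Omega))^N$ satisfy $\partial_tv_j=\divv V_j+g_j+\nu_j$ weakly on $[0,T)\times\overline\Omega$ with datum $v^0\in L^1$. Here $V_j\in L^2(\Omega_T)^d$, $g_j\in L^1(\Omega_T)$, and the $\nu_j$ are finite Radon measures. If $\Xi\in C^\infty(\R^N)$ has compactly supported derivative, then
\[
\partial_t\Xi(v)=\divv\sum_j\partial_j\Xi(v)V_j-\sum_{j,l}\partial_j\partial_l\Xi(v)V_j\cdot\nabla v_l+\sum_j\partial_j\Xi(v)g_j+\nu
\]
weakly with datum $\Xi(v^0)$, where $\nu$ is a measure with $\|\nu\|\le C(\Omega)\|D\Xi\|_\infty\sum_j\|\nu_j\|$.
\end{lemma}

\begin{lemma}[{\cite[Theorem~1.1]{P}}]\label{l:Por}
If $v\in L^2(0,T;H^1_0(\Omega))$ and $\partial_tv\in L^2(0,T;H^{-1}(\Omega))+L^1(\Omega_T)$, then $v\in C([0,T];L^1(\Omega))$.
\end{lemma}

\end{document}
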